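\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Eve}{\mathsf{E}}
\newcommand{\Adam}{\mathsf{A}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\coan}{\mathbf{\Pi}^1_1}
\newcommand{\an}{\mathbf{\Sigma}^1_1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The alternating index of coanalytic regular tree languages is unbounded}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The alternating index of coanalytic tree languages}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Automata over infinite objects}
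\keywords{Tree automata, parity index, alternation hierarchy, topological complexity}

\begin{document}

\maketitle

\begin{abstract}
To prove that a regular tree language needs many priorities in every alternating parity automaton, one usually shows that it is topologically hard. In several classes of languages with a decidable index problem, this method gives the exact answer. This raises the question of whether a regular language of low topological complexity always has a low index.

We show that the answer is negative, already at the first level above the Borel sets. For every $k\geq 3$ we construct a \emph{coanalytic} regular tree language that alternating automata recognise with $k$ priorities but not with $k-1$. These languages are unambiguous, and they are all Wadge equivalent to one deterministic coB\"uchi language. Their complements are Wadge equivalent to a B\"uchi language, yet have unbounded nondeterministic index.

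The languages consist of parity games in which a winning strategy is spelled out by the winners of further games of the same kind. The upper bound on their topological complexity uses the reduction property of coanalytic sets. The lower bound on their index is combinatorial and relies on the finiteness of the automaton.
\end{abstract}

\section{Introduction}

A parity automaton on infinite trees has two resources, its states and its priorities. The range of priorities, called the index, corresponds to the alternation of least and greatest fixpoints in the modal $\mu$-calculus, and it governs the cost of the known algorithms for membership and emptiness. Extra states cannot always make up for missing priorities: the index hierarchy is infinite for nondeterministic automata~\cite{Niw86} and for alternating ones~\cite{Bra98,Len96,Arn99}. Computing the level of a given language is the Rabin--Mostowski index problem; see~\cite{KNPS26} for a recent account. For nondeterministic automata, Colcombet and L\"oding~\cite{CL08} turned it into a boundedness question, which Idir and Lehtinen~\cite{IL25} recast in terms of register games, attractor decompositions and universal trees.

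Behind the algorithmic problem lies a structural one: what makes a language need many priorities? For alternating automata, the standard answer is topology. A language of index $J$ reduces continuously to the set of parity games with priorities in $J$ that are won by Eve, and these game languages form a strict hierarchy under continuous reductions~\cite{Arn99,AN07}. Topological hardness therefore implies a high index. At the bottom of the hierarchy, B\"uchi languages are analytic, coB\"uchi languages are coanalytic, and languages of weak automata are Borel.

The converse holds in important cases, where it is the basis of decision procedures. The language of a deterministic automaton~\cite{NW03} or of a B\"uchi automaton~\cite{SW16} is recognised by a weak automaton exactly when it is Borel, and the same has been conjectured for all regular languages (see~\cite{Skr16}). The lower bounds in the algorithm computing the alternating index of a game automaton are witnessed by continuous reductions~\cite{FMS16}. So is the fact that unambiguous languages reach arbitrarily high indices~\cite{Skr18}.

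A folklore example rules out an exact match. The set of trees with exactly one branch carrying infinitely many letters $a$ is coanalytic by a theorem of Lusin~\cite[Theorem~18.11]{Kec95}, while Rabin's pumping argument~\cite{Rab70} shows that its complement is not B\"uchi. This language is, however, a difference of two B\"uchi languages, so topology misjudges it by a single priority. To our knowledge no larger discrepancy was known, and it remained possible that topological complexity determines the alternating index up to an additive constant. In this article we show that it gives no upper bound at all.

\subparagraph*{Coanalytic languages of high index.}
Our main result is that infinitely many levels of the hierarchy occur within the Wadge degree of the coanalytic-complete sets.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
For every $k\geq 3$ there is a regular language of infinite binary trees that is
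\begin{itemize}
\item coanalytic, and in fact $\coan$-complete,
\item recognised by an unambiguous automaton,
\item recognised by alternating automata of index $[1,k]$ and of index $[2,k+1]$, but by no alternating automaton with fewer than $k$ priorities.
\end{itemize}
\end{restatable}

The complements of these languages are analytic-complete, so continuous reductions cannot tell them apart from a B\"uchi language. Yet, in the terminology of~\cite{IL25}, they are not $J$-feasible for any index $J$ with fewer than $k$ priorities. The phenomenon propagates to all higher degrees.

\begin{restatable}{corollary}{corwadge}\label{cor:wadge}
Let $M$ be a regular tree language that is $\coan$-hard or $\an$-hard. For every $k$, some regular language is Wadge equivalent to $M$ and is recognised by no alternating automaton with fewer than $k$ priorities.
\end{restatable}

\subparagraph*{Separation.}
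The lower bound holds in a stronger form. Let $\Comp_n$ be the class of languages recognised by alternating automata in which each strongly connected component uses an index with at most $n$ priorities. Different components may use different indices. Thus $\Comp_2$ contains all Boolean combinations of B\"uchi languages, including the folklore example. Disjoint B\"uchi languages can be separated by a weak automaton~\cite{Rab70}, whereas disjoint coB\"uchi languages may have no Borel separator~\cite{HMN09}. For coanalytic regular languages, no level of the hierarchy provides separators.

\begin{restatable}{theorem}{thmsep}\label{thm:sep}
For every $k\geq 3$ there are two disjoint coanalytic regular languages of infinite binary trees such that no language in $\Comp_{k-1}$ contains one of them and is disjoint from the other.
\end{restatable}

\subparagraph*{Self-certifying trees.}
Our languages consist of parity games in which each move comes with a \emph{hint}. A hint is again a game with hints, and a move is recommended if Eve wins its hint. We require that in every game the recommendations spell out a winning strategy for the winner. The idea of letting the winner of an auxiliary game dictate a move comes from Skrzypczak's construction of unambiguous languages~\cite{Skr18}, where it produces topologically hard sets.

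We add one requirement: the dependency of Eve's strategies on the hints that she \emph{wins} must be well-founded. It is then possible to find all winners by a transfinite procedure that waits at each position until one of the two hints has been confirmed, and takes the corresponding move. Once the moves of a player are fixed, checking that they win is a coanalytic task, however many priorities there are.

This procedure makes two subtrees race against each other, which an automaton cannot do. An automaton could instead check that the other hint is lost, but these dependencies are allowed to be circular. We use the circularity to build two self-certifying trees with different winners that a given automaton cannot distinguish.

\medskip
\Cref{sec:trees} defines the languages, \cref{sec:coanalytic} shows that they are coanalytic, and \cref{sec:lower} proves the lower bound. We do not address the decidability of the index problem. Our results show that the topological certificates used in the special cases above cannot give even an approximate solution in general.

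\section{Preliminaries}\label{sec:prelim}

An \emph{index} is a nonempty finite interval $[i,j]\subseteq\NN$, and its elements are \emph{priorities}. There are two players, Eve ($\Eve$) and Adam ($\Adam$), and $\overline P$ is the opponent of $P$. An infinite sequence of priorities is \emph{won by Eve} if its limit superior is even, and \emph{won by Adam} otherwise. Parity games are determined~\cite{EJ91}. We fix $k\geq 3$ throughout.

\subsection{Trees and games}

Given a finite set $D$ of directions and a finite alphabet $\Sigma$, a \emph{tree} is a map $t:D^*\to\Sigma$. It is \emph{binary} if $D=\{0,1\}$. The subtree at a node $u\in D^*$ is $t[u]:v\mapsto t(uv)$.

A \emph{game} is a binary tree over the alphabet $\Sigma_k=\{\Eve,\Adam\}\times[1,k]$. The label of a node gives its owner and its priority. Starting at the root, the owner of the current node chooses a move in $\{0,1\}$. This produces a \emph{play} in $\{0,1\}^\omega$, whose winner is that of its sequence of priorities. A game is \emph{split} if no play sees both $1$ and $k$ infinitely often.

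\subsection{Automata}

An \emph{alternating automaton} $\A$ of index $J$ has a finite set $Q$ of states, an initial state, and for each state $q$ and letter $a$ a formula $\delta(q,a)$. This formula is built with binary $\vee$ and $\wedge$ from $\mathit{true}$, $\mathit{false}$ and atoms $(d,q',p)\in D\times Q\times J$.

The \emph{acceptance game} on a tree $t$ proceeds from a configuration $(u,q)$ as follows. The players descend through $\delta(q,t(u))$, with Eve resolving disjunctions and Adam conjunctions. Eve wins at $\mathit{true}$ and loses at $\mathit{false}$. At an atom $(d,q',p)$, the priority $p$ is emitted and the play goes on from $(ud,q')$. The emitted priorities decide the winner of an infinite play.

We write $\acc(t)$ for the set of states $q$ such that Eve wins from $(\varepsilon,q)$. The tree is accepted if $\acc(t)$ contains the initial state. We have $q\in\acc(t)$ exactly when $\delta(q,t(\varepsilon))$ is true upon reading each atom $(d,q',p)$ as ``$q'\in\acc(t[d])$''. Hence $\acc(t)$ depends only on $t(\varepsilon)$ and the sets $\acc(t[d])$.

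The languages of these automata are the \emph{regular} ones. Nondeterministic automata are the special case in which each formula is a disjunction of conjunctions having one atom per direction. A nondeterministic automaton is \emph{unambiguous} if it has at most one accepting run on each tree. The languages of a given index are closed under finite unions and intersections. Shifting all priorities by an even number preserves the language. Dualising all formulas and shifting by an odd number complements it. We also use the classical equivalence, over infinite words, of monadic second-order logic, nondeterministic B\"uchi automata and deterministic parity automata~\cite{Tho97}.

The graph of $\A$ has an edge of priority $p$ from $q$ to $q'$ whenever an atom $(d,q',p)$ occurs in some $\delta(q,a)$. We call $\A$ \emph{split} if its priorities lie in $[1,k]$ and no closed walk of its graph carries both $1$ and $k$.

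\begin{lemma}\label{lem:comp}
Split automata recognise exactly the languages in $\Comp_{k-1}$, and this class is closed under Boolean operations.
\end{lemma}
\begin{proof}
An infinite play eventually stays in one strongly connected component. So the priorities of edges between components are irrelevant, and each component can be shifted separately. An index with at most $k-1$ priorities has an even shift inside $[1,k-1]$ or $[2,k]$, which gives the first claim. Unions and intersections only require a fresh initial state, and complementation preserves the number of priorities of each component.
\end{proof}

\subsection{Topological complexity}

Spaces of trees carry the product topology. A set $L$ \emph{reduces} to $M$ if $L=f^{-1}(M)$ for a continuous map $f$. Two sets are \emph{Wadge equivalent} if each reduces to the other. A subset of a Polish space is \emph{analytic} ($\an$) if it is a projection of a Borel set, and \emph{coanalytic} ($\coan$) if its complement is analytic. A set is \emph{hard} for one of these classes if every subset of $2^\omega$ in the class reduces to it, and \emph{complete} if it also belongs to the class.

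We use the following classical facts about Polish spaces $X$ and $X'$~\cite[Sections 14, 26, 27 and 35]{Kec95}.
\begin{description}
\item[Closure.] Coanalytic sets include the Borel sets and are closed under countable unions, countable intersections and continuous preimages. If $R\subseteq X\times X'$ is coanalytic, then so is $\{x\mid \forall x'\ (x,x')\in R\}$.
\item[Universal sets.] There is a coanalytic $V\subseteq 2^\omega\times X$ such that every coanalytic subset of $X$ equals $\{x\mid (c,x)\in V\}$ for some $c\in2^\omega$.
\item[Reduction.] For coanalytic $U_0,U_1\subseteq X$ there are disjoint coanalytic sets $S_0\subseteq U_0$ and $S_1\subseteq U_1$ with $S_0\cup S_1=U_0\cup U_1$.
\item[Completeness.] The set of well-founded subtrees of $\NN^*$ is $\coan$-complete.
\end{description}
Consequently, the deterministic coB\"uchi language $\mathrm{WF}$ of binary trees over $\{2,3\}$ with finitely many $3$s on every branch is $\coan$-complete. Indeed, given a subtree of $\NN^*$, it suffices to put the label $3$ on the node $1^{n_1}0\cdots1^{n_j}0$ for each of its elements $n_1\cdots n_j$.

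\section{Self-certifying trees}\label{sec:trees}

From now on, unless stated otherwise, trees are labelled by $\Sigma_k$ and have the four directions $D=\{0,1,\hat0,\hat1\}$. We write $\Tr$ for the space of these trees. The routine translation to binary trees is in \cref{app:binary}.

The \emph{game of} a tree $t$ is its restriction $G(t)$ to $\{0,1\}^*$. Let $W$ be the set of trees whose game is won by Eve. For a node $u\in D^*$ and a move $d\in\{0,1\}$, the subtree $t[u\hat d]$ is the \emph{hint} for $d$ at $u$. The move $d$ is \emph{recommended} at $u$ if its hint is in $W$. The hints at nodes $u\in\{0,1\}^*$ are the \emph{immediate hints} of $t$. An \emph{origin} is a node that is the root or ends in a hatted direction.

We need paths that may leave a game in order to inspect the hint for one of Eve's moves. An \emph{$\Adam$-path} is a finite or infinite sequence of unhatted directions. An \emph{$\Eve$-path} in $t$ is a finite or infinite sequence of directions that takes hatted directions only at nodes owned by Eve. All paths start at the root. A step in direction $d$ or $\hat d$ \emph{uses} the move $d$.

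A $P$-path is \emph{obedient} if each of its steps from a node owned by $P$ uses a recommended move. An infinite $P$-path is \emph{successful} if it has finitely many hatted directions and its sequence of priorities is won by $P$.

\begin{definition}\label{def:cert}
A tree is \emph{$P$-certified} if
\begin{description}
\item[(C1)] whenever a finite obedient $P$-path ends in a node owned by $P$, exactly one move is recommended at that node, and
\item[(C2)] every infinite obedient $P$-path is successful.
\end{description}
A tree $t$ is \emph{self-certifying} if, for every origin $r$, the tree $t[r]$ is certified for some player and has a split game. We write $Y$ for the set of self-certifying trees in $W$, and $N$ for the set of those outside $W$.
\end{definition}

The sets $Y$ and $N$ are the languages of \cref{thm:sep}, and $Y$ is the language of \cref{thm:main}. For example, the tree $\top$ with all labels $(\Adam,2)$ is in $Y$. Note that at the nodes of the \emph{loser} of a game any number of moves may be recommended.

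\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $t$ is $P$-certified, then $P$ wins $G(t)$. In particular, trees in $Y$ are $\Eve$-certified and trees in $N$ are $\Adam$-certified.
\item If $t$ is $P$-certified and $u$ is a finite obedient $P$-path, then $t[u]$ is $P$-certified.
\item The immediate hints of a self-certifying tree are self-certifying.
\item Let $X$ be a set of trees, each of which is certified for some player, has a split game, and has all its immediate hints in $X\cup Y\cup N$. Then $X\subseteq Y\cup N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, $P$ plays the recommended moves, which exist by (C1) and win by (C2). For the second, prefixing $u$ to an obedient $P$-path of $t[u]$ gives an obedient $P$-path of $t$, and success does not depend on a finite prefix. The last two hold because the subtrees at origins are exactly the trees obtained by passing to an immediate hint finitely many times.
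\end{proof}

The definition refers to the winners of games, but these can be guessed and then checked branch by branch. A \emph{marking} is a map $\mu$ from origins to players. The \emph{true marking} of $t$ maps $r$ to the winner of $G(t[r])$. Let $\Val$ be the set of pairs $(t,\mu)$ such that, for every origin $r$, the tree $t[r]$ has a split game and satisfies (C1) and (C2) for the player $\mu(r)$, where now a move $d$ counts as recommended at a node $u$ of $t$ if $\mu(u\hat d)=\Eve$.

The \emph{trace} of a branch $b\in D^\omega$ in $(t,\mu)$ is the infinite word that starts with $\mu(\varepsilon)$ and then lists, for each node $u$ of $b$, the tuple consisting of $t(u)$, $\mu(u\hat0)$, $\mu(u\hat1)$ and the next direction of $b$.

\begin{lemma}\label{lem:val}
We have $(t,\mu)\in\Val$ if and only if $t$ is self-certifying and $\mu$ is its true marking. Moreover, there is an $\omega$-regular language $\Omega$ such that $(t,\mu)\in\Val$ if and only if the traces of all branches are in $\Omega$.
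\end{lemma}
\begin{proof}
The proof of \cref{lem:basic}(1) does not depend on where the recommendations come from. So if $(t,\mu)\in\Val$, then $\mu(r)$ wins $G(t[r])$ for every origin $r$. Thus $\mu$ is the true marking, the two notions of recommendation agree, and $t$ is self-certifying. The converse follows from \cref{lem:basic}(1).

Splitness, (C1) and (C2) each impose a condition on one origin and one path starting there. This condition is a monadic second-order property of the trace of any branch that passes through the origin and follows the path. Quantifying over the origins on the branch, and over the endpoints of finite paths, gives $\Omega$.
\end{proof}

\begin{proposition}\label{prop:upper}
Each of $Y$ and $N$ is recognised by an unambiguous automaton, and by alternating automata of index $[1,k]$ and of index $[2,k+1]$.
\end{proposition}
\begin{proof}
We treat $Y$; for $N$, only the mark of the root changes. A nondeterministic automaton guesses a marking with $\mu(\varepsilon)=\Eve$ and runs a deterministic parity automaton for $\Omega$ along all branches. By \cref{lem:val} it recognises $Y$. It is unambiguous because only the true marking can give an accepting run.

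Let $\Delta$ be the class of languages recognised by alternating automata of both indices. It is closed under Boolean operations. It contains the B\"uchi languages, since $[1,2]\subseteq[1,k]$ and $[3,4]\subseteq[2,k+1]$. The set $S$ of trees with a split game has a B\"uchi complement, so $S\in\Delta$.

We claim that $W\cap S\in\Delta$. The language $W$ has index $[1,k]$, as an automaton can simply play $G(t)$. For the other index, the automaton plays $G(t)$ and remembers which of $1$ and $k$ occurred last, counting the current node and starting with $k$. At a node of priority $p$ it emits $p+2$ if it remembers $1$, and $p$ otherwise. These outputs lie in $[2,k+1]$. Along a play of a split game the memory stabilises, so the winner is preserved. Intersecting with $S$ proves the claim.

Let $\mu_t$ mark the root with $\Eve$, and mark any other origin $r$ with $\Eve$ exactly when $t[r]\in W\cap S$. By \cref{lem:val}, we have $t\notin Y$ if and only if some trace in $(t,\mu_t)$ lies outside $\Omega$. To check this, Eve chooses step by step a branch, its trace, and a run of a B\"uchi automaton for the complement of $\Omega$. At each step Adam may instead contest a mark that she has just claimed. The automaton then enters the corresponding hint and runs an automaton for $W\cap S$ or for its complement. This construction fits in either index. So the complement of $Y$ is in $\Delta$, and hence so is $Y$.
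\end{proof}

\section{Coanalyticity via the reduction property}\label{sec:coanalytic}

The set $W$ is not coanalytic. On self-certifying trees, however, each player's victory has a coanalytic witness. The reduction property plays the part of the race between two hints, and the diagonal argument from Kleene's recursion theorem lets the definition refer to itself.

\begin{lemma}\label{lem:K}
There are coanalytic sets $K_\Eve,K_\Adam\subseteq\Tr$ such that
\[ Y\subseteq K_\Eve\subseteq W \qquad\text{and}\qquad N\subseteq K_\Adam\subseteq \Tr\setminus W. \]
\end{lemma}
\begin{proof}
\textbf{Construction.}
Let $V\subseteq2^\omega\times(2^\omega\times\Tr)$ be a universal coanalytic set. For $d\in\{0,1\}$, the set
\[ U_d=\{(c,t)\mid (c,c,t[\hat d])\in V\} \]
is coanalytic. Let $S_0\subseteq U_0$ and $S_1\subseteq U_1$ be given by the reduction property. Say that the move $d$ is \emph{$c$-selected} at a node $u$ of $t$ if $(c,t[u])\in S_d$. At most one move is $c$-selected at each node.

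For a player $P$, let $R_P$ be the set of pairs $(c,t)$ such that every play $\pi$ of $G(t)$ satisfies one of the following:
\begin{description}
\item[(i)] at some node of $\pi$ owned by $P$, the move that $\pi$ does not take is $c$-selected;
\item[(ii)] $\pi$ is won by $P$, and at every node of $\pi$ owned by $P$, the move that $\pi$ takes is $c$-selected.
\end{description}
The set of triples $(c,t,\pi)$ satisfying (i) or (ii) is built by countable unions and intersections from Borel sets and continuous preimages of $S_0$ and $S_1$. Hence $R_P$ is coanalytic.

Fix $c$ such that $R_\Eve=\{x\mid(c,x)\in V\}$, and let $K_P=\{t\mid(c,t)\in R_P\}$. From now on, ``selected'' means $c$-selected. By the choice of $c$, we have $(c,t[u])\in U_d$ if and only if $t[u\hat d]\in K_\Eve$. Therefore:
\begin{description}
\item[(a)] the hint of a selected move is in $K_\Eve$;
\item[(b)] if one of the two hints at $u$ is in $K_\Eve$, then some move is selected at $u$.
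\end{description}

\textbf{Soundness.}
Let $t\in K_P$. In $G(t)$, let $P$ play the selected move if there is one, and $0$ otherwise. A resulting play fails (i), so it satisfies (ii) and is won by $P$. Thus $K_\Eve\subseteq W$ and $K_\Adam\cap W=\emptyset$. By (a), it follows that every selected move is recommended.

\textbf{Completeness.}
We first prove the following claim. \emph{If $t$ is $P$-certified and $t\notin K_P$, then there are an obedient $P$-path $u\in\{0,1\}^*$ ending in a node owned by $P$, and a move $d$ recommended at $u$, such that $t[u\hat d]\notin K_\Eve$.}

Suppose there are no such $u$ and $d$. Consider a node owned by $P$ that is reached by an obedient $P$-path in $\{0,1\}^*$. By (C1) it has a unique recommended move, and by assumption the hint of this move is in $K_\Eve$. By (b) some move is selected there, and it must be the recommended one. So an obedient play satisfies (ii), by (C2). Any other play satisfies (i) at the first node where it disobeys. Hence $t\in K_P$, which proves the claim.

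Now suppose that $t$ is $\Eve$-certified and $t\notin K_\Eve$. The claim gives an obedient $\Eve$-path $u\hat d$ with $t[u\hat d]\notin K_\Eve$. This subtree is again $\Eve$-certified, by \cref{lem:basic}(2). Repeating the argument gives an obedient $\Eve$-path in $t$ with infinitely many hatted directions, contrary to (C2). Hence $Y\subseteq K_\Eve$.

Finally, let $t\in N$. An immediate hint of $t$ for a recommended move is self-certifying and lies in $W$, so it is in $Y\subseteq K_\Eve$. The claim for $P=\Adam$ then shows that $t\in K_\Adam$.
\end{proof}

\begin{proposition}\label{prop:coanalytic}
The languages $Y$ and $N$ are coanalytic, and $Y$ is $\coan$-complete.
\end{proposition}
\begin{proof}
We claim that $t$ is self-certifying if and only if
\begin{equation}\label{eq:coan}
\text{for every marking $\mu$:}\quad (t,\mu)\in\Val \quad\text{or}\quad t[r]\in K_{\overline{\mu(r)}}\text{ for some origin $r$.}
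\end{equation}
Let $t$ be self-certifying. The true marking satisfies the first alternative by \cref{lem:val}. Any other marking names the loser at some origin $r$. As $t[r]\in Y\cup N$, \cref{lem:K} gives the second alternative. Conversely, assume \eqref{eq:coan}. By \cref{lem:K} the true marking fails the second alternative. So it satisfies the first, and $t$ is self-certifying.

The set $\Val$ is coanalytic, because $\Omega$ is Borel and the trace depends continuously on the tree, the marking and the branch. The markings form a copy of $2^\omega$. So \eqref{eq:coan} defines a coanalytic set, whose intersections with $K_\Eve$ and $K_\Adam$ are $Y$ and $N$.

For hardness, map a binary tree $b$ over $\{2,3\}$ to the tree $t$ with labels $t(u)=(\Adam,b(u))$ on $\{0,1\}^*$ and with all immediate hints equal to $\top$. This map is continuous and $G(t)$ is split. If $b\in\mathrm{WF}$, then $t$ is $\Eve$-certified, so $t\in Y$ by \cref{lem:basic}. Otherwise $t\notin W$.
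\end{proof}

\section{Lower bound via profiles}\label{sec:lower}

Fix a split automaton $\A$ over $\Tr$, with set of states $Q$. We will find a tree in $Y$ and a tree in $N$ that $\A$ accepts from the same states. There are three ingredients: a principle for comparing circularly defined trees, two games with different winners that $\A$ traverses in the same way, and a padding that makes all trees of $Y$ look alike to $\A$.

\subsection{Contexts and profiles}

A \emph{context} is a tree with a set of pairwise incomparable non-root nodes, its \emph{ports}, at and below which the labels have been erased. Each port has a \emph{colour} from a fixed finite set. A tree \emph{extends} a context if it has the same labels wherever those of the context are defined.

We summarise a context in the standard way. Play the acceptance game of $\A$ on it, stopping on arrival at a configuration $(x,q')$ where $x$ is a port. The \emph{outcome} of such a play is the triple consisting of the colour of $x$, the state $q'$, and the largest priority emitted. The \emph{profile} of the context is the set of pairs $(q,R)$, with $R$ a set of triples, such that Eve has a strategy from $(\varepsilon,q)$ under which every play either reaches a port with an outcome in $R$, or reaches no port and is won by her.

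\begin{lemma}\label{lem:coind}
Let $\Rel$ be a binary relation on trees. Suppose that for each $(s,s')\in\Rel$ the trees $s$ and $s'$ extend contexts $C$ and $C'$ with the same profile, such that for all ports $x$ of $C$ and $x'$ of $C'$ with the same colour,
\[ (s[x],s'[x'])\in\Rel \quad\text{or}\quad \acc(s[x])=\acc(s'[x']). \]
Then $\acc(s)\subseteq\acc(s')$ for all $(s,s')\in\Rel$.
\end{lemma}
\begin{proof}
Let $(s,s')\in\Rel$, and let $\sigma$ be a winning strategy for Eve on $s$ from some state. Starting from the same state, she plays on $s'$ in rounds, while building a \emph{shadow play} on $s$ consistent with $\sigma$. At the start of a round, the shadow play and the real play are in configurations $(u,q)$ and $(u',q)$ with $(s[u],s'[u'])\in\Rel$. Let $C$ and $C'$ be the contexts given for this pair.

Let $R$ be the set of outcomes of all continuations of the shadow play that are consistent with $\sigma$ and end at a port of $C$. Since $\sigma$ is winning, $(q,R)$ is in the profile of $C$, and so in that of $C'$. Eve follows a strategy witnessing this. If the real play reaches no port, she wins.

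Otherwise it reaches a port $x'$, in some state $q'$, with an outcome in $R$. She extends the shadow play by a continuation with the same outcome, ending at a port $x$ of the same colour. As $\sigma$ is winning, $q'\in\acc(s[ux])$. If $\acc(s[ux])=\acc(s'[u'x'])$, she switches to a winning strategy from $(u'x',q')$. If not, the two subtrees are related by $\Rel$ and a new round starts.

Suppose there are infinitely many rounds. In each round both plays emit at least one priority, and their largest priorities coincide. The two plays therefore have the same limit superior. The shadow play is consistent with $\sigma$, so Eve wins both.
\end{proof}

\subsection{Two games with the same profile}

We view a game $G$ as a context whose ports are the nodes $u\hat d$ with $u\in\{0,1\}^*$. The colour of $u\hat d$ is the owner of $u$. The next lemma is an instance of Arnold's diagonal argument~\cite{Arn99}, which was applied to the classes $\Comp_n$ by Arnold and Santocanale~\cite{AS05}.

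\begin{lemma}\label{lem:games}
There are split games $G_\Eve$ and $G_\Adam$, won by Eve and by Adam respectively, that have the same profile.
\end{lemma}
\begin{proof}
For each pair $(q,R)$, the games whose profile contains $(q,R)$ form a language in $\Comp_{k-1}$. Indeed, an automaton on binary trees can simulate $\A$ from $q$ and store the largest priority $m$ emitted so far, initially $1$. At a node owned by $P$, it replaces an atom $(\hat d,q',p)$ by $\mathit{true}$ if $(P,q',\max(m,p))\in R$, and by $\mathit{false}$ otherwise. Its closed walks project to closed walks of $\A$, so it is split.

Let $M$ be the set of games that have the same profile as some split game won by Adam. There are finitely many pairs $(q,R)$, so by \cref{lem:comp} some split automaton $\B$ recognises $M$. Let $\delta$ be its transition function and $q_0$ its initial state.

Given a game $G$, we unfold the acceptance game of $\B$ on $G$ into a game $f(G)=F(\varepsilon,q_0,1)$. Here $F(u,\cdot,p)$ is defined on states and on formulas as follows.
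\begin{itemize}
\item $F(u,q,p)$ has root label $(\Eve,p)$, and both its subtrees are $F(u,\delta(q,G(u)),p)$.
\item $F(u,\psi_0\vee\psi_1,p)$ has root label $(\Eve,p)$ and subtrees $F(u,\psi_0,p)$ and $F(u,\psi_1,p)$. Conjunctions are treated likewise, with root label $(\Adam,p)$.
\item $F(u,(d,q',p'),p)=F(ud,q',p')$.
\item $F(u,\mathit{true},p)$ has all labels $(\Eve,2)$, and $F(u,\mathit{false},p)$ has all labels $(\Eve,1)$.
\end{itemize}
Eve wins $f(G)$ if and only if $G\in M$. The priorities seen infinitely often along a play of $f(G)$ form a singleton or are those of a closed walk of $\B$, so $f(G)$ is split.

The labels of $f(G)$ at depth $n$ depend only on the labels of $G$ at depths smaller than $n$. We can therefore build, level by level, a game $G$ with $f(G)=G$. It is split. If Adam won $G$, then $G\in M$ by the definition of $M$, and so Eve would win $f(G)=G$. Hence Eve wins $G=f(G)$, and so $G\in M$. We take $G_\Eve=G$, and the definition of $M$ provides $G_\Adam$.
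\end{proof}

\subsection{Padding}

A \emph{link} is a triple of trees $\ell=(s,h_0,h_1)$, and $s$ is its \emph{side tree}. For a tree $t$, let $\ell\cdot t$ be the tree with root label $(\Adam,2)$ and with subtrees $s$, $t$, $h_0$, $h_1$ in the directions $0$, $1$, $\hat0$, $\hat1$, respectively. For a word $v=\ell_1\cdots\ell_n$ of links, let $v\cdot t=\ell_1\cdot(\ell_2\cdots(\ell_n\cdot t))$. In the game of $v\cdot t$, Adam walks along a finite spine and chooses whether to enter one of the side trees or to go on to $t$.

A link $(s,h_0,h_1)$ is \emph{neutral} if $s\in Y$, $h_0\in N$ and $h_1\in Y$. At such a link, only the move $1$ is recommended. The next lemma uses the familiar device of a word of minimal rank in a finite transformation monoid.

\begin{lemma}\label{lem:pad}
There are a word $w$ of neutral links and a number $m\geq1$ such that $w\cdot\top\in Y$ and, for every neutral link $\ell$,
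\[ \acc\bigl((w\ell)^m w\cdot\top\bigr)=\acc(w\cdot\top). \]
\end{lemma}
\begin{proof}
Each link $\ell$ induces a map $\varphi_\ell:2^Q\to2^Q$ with $\acc(\ell\cdot t)=\varphi_\ell(\acc(t))$ for all $t$. Put $\varphi_{\ell_1\cdots\ell_n}=\varphi_{\ell_1}\circ\dots\circ\varphi_{\ell_n}$. Among the words of neutral links, choose $w$ so that the image $I$ of $\varphi_w$ is as small as possible, and let $m=|I|!$.

For neutral $\ell$, the image of $\varphi_{w\ell w}$ is $\varphi_{w\ell}(I)\subseteq I$, and by minimality it equals $I$. So $\varphi_{w\ell}$ permutes $I$, and its $m$-th power fixes $I$ pointwise. Since $\acc(w\cdot\top)\in I$, the equation follows.

The spine of $w\cdot\top$ is owned by Adam. So an $\Eve$-path can leave it only by entering a side tree or the final $\top$, and these trees are in $Y$. Hence $w\cdot\top$ is $\Eve$-certified and its game is split. Its immediate hints are components of neutral links or immediate hints of trees in $Y$. By \cref{lem:basic}, $w\cdot\top\in Y$.
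\end{proof}

\subsection{Two indistinguishable trees}

\begin{proposition}\label{prop:lower}
There are trees $t_Y\in Y$ and $t_N\in N$ with $\acc(t_Y)=\acc(t_N)$.
\end{proposition}
\begin{proof}
\textbf{Construction.}
Take $G_\Eve$ and $G_\Adam$ from \cref{lem:games}. Fix winning strategies $\sigma$ for Eve in $G_\Eve$ and $\tau$ for Adam in $G_\Adam$, each assigning a move to every node of its player. Take $w$ and $m$ from \cref{lem:pad}, and let $t_0=w\cdot\top\in Y$.

We define four trees $t_Y$, $t_N$, $g_Y$, $g_N$ simultaneously. The first two are
\begin{align*}
t_Y&=(w\ell_Y)^m w\cdot\top, &\text{where }\ell_Y&=(g_Y,t_N,t_Y),\\
t_N&=(w\ell_N)^m w\cdot\top, &\text{where }\ell_N&=(g_N,t_Y,t_N).
\end{align*}
The other two are given by their games and their immediate hints:
\begin{center}
\begin{tabular}{c|c|c|c}
 & game & hints at a node $u$ of Eve & hints at a node $u$ of Adam\\ \hline
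$g_Y$ & $G_\Eve$ & $t_0$ for $\sigma(u)$, $t_N$ for the other move & $t_Y$ for both moves\\
$g_N$ & $G_\Adam$ & $t_Y$ for both moves & $t_Y$ for $\tau(u)$, $t_N$ for the other move
\end{tabular}
\end{center}
In each definition the four unknown trees occur only strictly below the root, so these equations determine them level by level.

\textbf{The winners.}
The games of the four trees do not depend on any hints. We have $g_Y\in W$ and $g_N\notin W$. Every exit from the spine of $t_Y$ leads to a game won by Eve, so $t_Y\in W$. In $t_N$, Adam can exit into $G_\Adam$, so $t_N\notin W$. All four games are split, since each of their plays ends up in $G_\Eve$, in $G_\Adam$, or in the game of a tree in $Y$.

\textbf{The trees are self-certifying.}
In $g_Y$, the only move recommended at a node $u\in\{0,1\}^*$ of Eve is $\sigma(u)$. An obedient $\Eve$-path therefore follows $\sigma$ for as long as it stays in $\{0,1\}^*$, and it can leave only by entering $t_0$. As $\sigma$ is winning and $t_0$ is $\Eve$-certified, $g_Y$ is $\Eve$-certified.

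An $\Eve$-path in $t_Y$ can leave the spine only by entering $g_Y$ or a tree in $Y$. So $t_Y$ is $\Eve$-certified too.

In $t_N$, only the move $1$ is recommended along the first copy of $w$. Only the move $0$ is recommended at the first copy of $\ell_N$, and it leads into $g_N$. There, the only move recommended at a node $u\in\{0,1\}^*$ of Adam is $\tau(u)$. As $\tau$ is winning, $t_N$ is $\Adam$-certified.

Each immediate hint of $g_Y$, $t_Y$ or $t_N$ is one of $t_Y$, $t_N$ and $t_0$, or a component of a link of $w$, or an immediate hint of a tree in $Y$. So \cref{lem:basic}(4) applies to $X=\{g_Y,t_Y,t_N\}$. It gives $g_Y,t_Y\in Y$ and $t_N\in N$. In particular the link $\ell_Y$ is neutral, and \cref{lem:pad} yields
\begin{equation}\label{eq:same}
\acc(t_Y)=\acc(t_0).
\end{equation}

\textbf{The trees are indistinguishable.}
We apply \cref{lem:coind} to the symmetric relation
\[ \Rel=\{(t_Y,t_N),\ (t_N,t_Y),\ (g_Y,g_N),\ (g_N,g_Y)\}. \]
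By symmetry, it suffices to check the hypothesis for $(t_Y,t_N)$ and $(g_Y,g_N)$.

The trees $t_Y$ and $t_N$ extend one and the same context. Its ports are the children, in the directions $0$, $\hat0$ and $\hat1$, of the $m$ spine nodes that carry $\ell_Y$ or $\ell_N$. We colour each port by its direction. The pairs of subtrees at ports of equal colour are $(g_Y,g_N)$, $(t_N,t_Y)$ and $(t_Y,t_N)$, all of which are in $\Rel$.

The trees $g_Y$ and $g_N$ extend the contexts $G_\Eve$ and $G_\Adam$, which have the same profile. At ports of colour $\Eve$ the possible pairs are $(t_0,t_Y)$, which is covered by \eqref{eq:same}, and $(t_N,t_Y)\in\Rel$. At ports of colour $\Adam$ they are $(t_Y,t_Y)$, a pair of equal trees, and $(t_Y,t_N)\in\Rel$.

\Cref{lem:coind} now gives both inclusions between $\acc(t_Y)$ and $\acc(t_N)$.
\end{proof}

\begin{remark}
The hints for Eve's moves in $g_Y$ must be well-founded, which is why they are copies of $t_0$ rather than of $t_Y$. The padding hides this difference from $\A$, and here the finiteness of $Q$ is essential. The construction also uses the winning strategies $\sigma$ and $\tau$, which cannot be chosen continuously from the games. It therefore yields no continuous reduction from parity games to $Y$, in agreement with \cref{prop:coanalytic}.
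\end{remark}

We can now prove the results announced in the introduction.

\thmsep*
\begin{proof}
The disjoint languages $Y$ and $N$ are regular by \cref{prop:upper} and coanalytic by \cref{prop:coanalytic}. By \cref{lem:comp}, a language in $\Comp_{k-1}$ is recognised by a split automaton. This automaton accepts both or neither of the trees given by \cref{prop:lower}. \Cref{lem:binary} transfers these properties to binary trees.
\end{proof}

\thmmain*
\begin{proof}
Take the binary encoding of $Y$. The positive statements follow from \cref{prop:upper,prop:coanalytic,lem:binary}. This language separates the two languages in the proof of \cref{thm:sep}, so it is not in $\Comp_{k-1}$. That class contains every language recognised with fewer than $k$ priorities.
\end{proof}

\corwadge*
\begin{proof}
We may assume $k\geq3$. Let $L$ be the language of \cref{thm:main} if $M$ is $\coan$-hard, and its complement otherwise. Then $L$ reduces to $M$ and needs at least $k$ priorities. Consider trees over the product of $\{0,1\}$ with the alphabets of $M$ and $L$. Let $M'$ consist of the triples $(b,s,t)$ such that either $b(\varepsilon)=0$ and $s\in M$, or $b(\varepsilon)=1$ and $t\in L$. This language is regular, and $M$ reduces to it. It reduces to $M$ on each of the two clopen sets determined by $b(\varepsilon)$, and hence globally. Fixing $b$ to be constantly $1$ and $s$ to be any constant tree turns an automaton for $M'$ into an automaton for $L$ of the same index.
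\end{proof}

\section{Conclusion}

A regular tree language can be coanalytic and still need arbitrarily many priorities. A high index thus has a second possible cause besides topological hardness: the only simple descriptions of the language may be ones that no automaton can follow. In our example, the simple description compares the stages at which two disjoint subtrees are confirmed. If Borel regular languages are weakly recognisable, as has been conjectured, then the analytic and coanalytic sets are the first level at which this can happen.

Two questions stand out. First, our languages are recognised with both indices of $k$ priorities. Can a coanalytic language have one index of $k\geq3$ priorities without having the other? Second, no bound on the index captures the analytic regular languages. Is there a natural automaton model that does, and is it decidable whether a regular language is analytic?

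\appendix

\section{Appendix}

\subsection{From four directions to two}\label{app:binary}

Encode the direction $d$ by the word $d0$ and the direction $\hat d$ by $d1$, and extend this to a morphism $e:D^*\to\{0,1\}^*$. For a binary tree $b$ over $\Sigma_k$, the composition $b\circ e$ is a tree in $\Tr$. The \emph{binary encoding} of $L\subseteq\Tr$ is $L'=\{b\mid b\circ e\in L\}$.

\begin{lemma}\label{lem:binary}
Let $L,L_1,L_2\subseteq\Tr$.
\begin{enumerate}
\item $L$ and $L'$ are Wadge equivalent.
\item If $L$ is recognised by an alternating automaton of index $J$, or by an unambiguous automaton, then so is $L'$.
\item If a language in $\Comp_{k-1}$ separates $L_1'$ from $L_2'$, then one separates $L_1$ from $L_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a letter $a_0$. For $t\in\Tr$, let $t'$ be the binary tree with $t'\circ e=t$ and with label $a_0$ at all odd depths. The maps $b\mapsto b\circ e$ and $t\mapsto t'$ are the reductions required by the first item.

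For the second item, replace each step of the automaton by two steps and ignore the label in between. The first step emits the least priority of the index and the second emits the original priority. For an alternating automaton, the intermediate state stores the atom being executed. For a nondeterministic one it stores the chosen transition, so that runs correspond bijectively.

For the third item, let $\B$ be a split automaton on binary trees, with transition function $\delta$. In each formula, replace every atom $(d,q,p)$ by a copy of $\delta(q,a_0)$ in which each atom $(d',q',p')$ has become $(e^{-1}(dd'),q',\max(p,p'))$. The new automaton accepts $t$ if and only if $\B$ accepts $t'$. The priorities on each of its closed walks all occur on a single closed walk of $\B$, so it is split.
\end{proof}

\end{document}
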